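# A short proof of the Lasso error bounds for the drift of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the oracle inequality, the probability estimates and the error bounds of Ciołek, Marushkevych and Podolskij for the Lasso in nonlinear diffusion models. The main simplification is that the empirical Gram matrix can be controlled in operator norm one entry at a time. This removes the sparse covering argument and makes the required observation time independent of the sparsity. The probability estimates are false as printed in the arXiv version of their paper. We give counterexamples and prove a corrected statement. It implies the printed one, with its constants, wherever the tacit steps of the original proof are valid.

## 1. Setting and known results

We follow [CMP]. All statement numbers and comments refer to its arXiv version of September 2022; I have not compared the journal version.

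Let $X$ be the stationary solution, with marginal law $\mu$, of
$$dX_t=-b_{\theta_0}(X_t)\,dt+dW_t\qquad\text{in }\mathbb R^d,$$
where $\theta_0\in\Theta\subseteq\mathbb R^p$ has $s_0\ge1$ nonzero coordinates. Each $b_\theta$ is locally Lipschitz, and for some $M>0$,
$$(b_\theta(x)-b_\theta(y))\cdot(x-y)\ge M|x-y|^2. \tag{1}$$
In particular, $\mu$ has finite moments. Write
$$\mu f=\int f\,d\mu,\qquad \bar f=\frac1T\int_0^Tf(X_t)\,dt,\qquad \|f\|_T^2=\overline{|f|^2}.$$
The Lasso $\hat\theta$ is any minimiser over $\Theta$ of $\mathcal L_T(\theta)+\lambda\|\theta\|_1$, where $\lambda>0$ and
$$\mathcal L_T(\theta)=\frac1T\int_0^Tb_\theta(X_t)\cdot dX_t+\frac12\|b_\theta\|_T^2 .$$

Let $A_\theta(x)\in\mathbb R^{d\times p}$ be the Jacobian of $b_\theta(x)$ in $\theta$, with columns $A_{\theta,j}$. Put
$$G_{\theta,\vartheta}=A_\theta^\top A_\vartheta,\qquad N(\theta)=\frac1T\int_0^Tb_\theta(X_t)\cdot dW_t,\qquad U_\theta=\frac1T\int_0^TA_\theta(X_t)^\top dW_t .$$
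We make explicit the regularity behind the use of the mean value theorem in [CMP]: $\Theta$ is open and convex, $A_\theta(x)$ is jointly continuous, and $N$ is taken in a $C^1$ version with gradient $U$.

**Distances.** For functions $A:\mathbb R^d\to\mathbb R^{d\times p}$ and $G:\mathbb R^d\to\mathbb R^{p\times p}$, set
$$[A]_1=\max_j\big(\mu|A_j|^2+\operatorname{Lip}(|A_j|^2)\big)^{1/2},\qquad [G]_2=\big\|(\operatorname{Lip}G_{ij})_{i,j}\big\|_{\rm op}.$$
The two distances of [CMP] are
$$d_1(\theta,\vartheta)=[A_\theta-A_\vartheta]_1,\qquad d_2(\theta,\vartheta)=[G_{\theta,\theta}-G_{\vartheta,\vartheta}]_2 .$$
Their Assumption (B) has three parts:

- the functions $|A_{\theta,j}-A_{\vartheta,j}|^2$ and the entries of $G_{\theta,\theta}$ are Lipschitz;
- the diameters $\Delta_1,\Delta_2$ of $\Theta$ for $d_1,d_2$ are finite;
- the eigenvalues of the Fisher matrices $\mathbb E_\theta G_{\theta,\theta}(X_0)$ have infimum $l_{\min}>0$.

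We assume the first two parts throughout.

For a set $I$ and a function $\rho\ge0$ on $I\times I$, let
$$\gamma_\alpha(I,\rho)=\inf\,\sup_{a\in I}\sum_{n\ge0}2^{n/\alpha}\operatorname{diam}_\rho P_n(a).$$
The infimum is over nested partitions with one cell at level $0$ and at most $2^{2^n}$ cells at level $n$. Here $P_n(a)$ is the level-$n$ cell containing $a$.

**Events.** Fix $s\ge1$ and $\gamma,k>0$. Call $(\theta,\vartheta)\in\Theta^2$ a *cone pair* if $\|\theta\|_0=s$ and $\|\theta-\vartheta\|_1$ is at most $4+4/\gamma$ times the sum of the $s$ largest $|\theta_j-\vartheta_j|$. Define
$$\mathcal T=\Big\{\sup_\theta\|U_\theta\|_\infty\le\lambda/2\Big\},\qquad 
\mathcal T'=\big\{\|b_\theta-b_\vartheta\|_T\ge k\|\theta-\vartheta\|_2\text{ for all cone pairs}\big\}.$$

**The results of [CMP].** Their Theorem 3.2 states that on $\mathcal T\cap\mathcal T'$, for $\|\theta\|_0=s$,
$$\|b_{\hat\theta}-b_{\theta_0}\|_T^2\le(1+\gamma)\|b_\theta-b_{\theta_0}\|_T^2+\frac{4(\gamma+2)^2s\lambda^2}{\gamma k^2}. \tag{2}$$
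Their main probabilistic result, Theorem 4.4, makes two assertions for $\varepsilon\in(0,1)$:

- $\mathbb P(\mathcal T)\ge1-\varepsilon$ for $T\ge2C/27$ and $\lambda\ge\lambda_1$;
- $\mathbb P(\mathcal T')\ge1-\varepsilon$ for $T\ge T_1$ and $k^2=l_{\min}/2$.

Here $C$ is any constant for which Lemma 1 below holds. The thresholds $\lambda_1$ and $T_1$ are recalled in Section 4. Their Corollary 5.1 deduces $\ell_2$, $\ell_1$ and sparsity bounds.

The proof in [CMP] is the only one I know for nonlinear drifts. For $\mathcal T$ it derives a quartic exponential moment bound, converts it to a two-regime tail bound, and chains along levels chosen separately for each point. For $\mathcal T'$ it fixes a direction and invokes a second chaining theorem from [T]. It then adapts two lemmas of [BM] to pass from the cone to sparse vectors and from sparse vectors to nets.

Later work on linear drifts [APP, MPP] also starts from concentration in one fixed direction. General chaining theorems for mixed tails [D, HS] address the chaining step, but not the reduction from the cone.

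## 2. Results

**Theorem 1.** On $\mathcal T\cap\mathcal T'$, every $\theta\in\Theta$ with $\|\theta\|_0=s$ satisfies
$$\|b_{\hat\theta}-b_{\theta_0}\|_T\le\|b_\theta-b_{\theta_0}\|_T+\frac{3\lambda\sqrt s}{k}, \tag{3}$$
and hence (2). If $s=s_0$, then also
$$\|\hat\theta-\theta_0\|_2\le\frac{3\lambda\sqrt{s_0}}{k^2},\qquad
\|\hat\theta-\theta_0\|_1\le\frac{12\lambda s_0}{k^2},\qquad
\|\hat\theta\|_0\le\frac{24\,\mathfrak M s_0}{k^2}, \tag{4}$$
where $\mathfrak M=\sup_{\theta,\vartheta}\|\bar G_{\theta,\vartheta}\|_{\ell_1\to\ell_1}=\sup_{\theta,\vartheta}\|\bar G_{\theta,\vartheta}\|_{\ell_\infty\to\ell_\infty}$.

For the probability estimates, put
$$\varphi_1(t)=\max\big\{(2t/T)^{1/2},\ 2C^{1/4}(t/T)^{3/4}\big\},\qquad \varphi_2(t)=2\sqrt{Ct/T},$$
$$\sigma_1=[A_{\theta_0}]_1,\qquad \sigma_2=[G_{\theta_0,\theta_0}]_2 .$$
Both $\sigma_i$ are finite under (B). Extend $d_2$ to pairs $a,a'\in\Theta^2$ by $d_2(a,a')=[G_a-G_{a'}]_2$. On the diagonal $D=\{(\theta,\theta):\theta\in\Theta\}$ this is the original $d_2$.

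**Theorem 2.** Let $\varepsilon\in(0,1)$ and $l>0$.

**(i)** We have $\mathbb P(\mathcal T)\ge1-\varepsilon$ if $T\ge2C/27$ and
$$\lambda\ge\lambda_*:=2(\sigma_1+\Delta_1)\,\varphi_1\Big(4\log\frac{3p}\varepsilon\Big)+\frac{24\,\gamma_{4/3}(\Theta,d_1)}{\sqrt T}.$$

**(ii)** Let $J=D$ or $J=\Theta^2$. If
$$T\ge T_*(J):=\frac{64C}{l^2}\Big((\sigma_2+\operatorname{diam}_{d_2}J)\sqrt{\log(3p^2/\varepsilon)}+\gamma_2(J,d_2)\Big)^2,$$
then $\sup_{a\in J}\|\bar G_a-\mu G_a\|_{\rm op}\le l/2$ with probability at least $1-\varepsilon$.

**(iii)** Suppose that
$$\mu|b_\theta-b_\vartheta|^2\ge l\,\|\theta-\vartheta\|_2^2\quad\text{for all cone pairs}. \tag{I}$$
If $T\ge T_*(\Theta^2)$ and $k^2=l/2$, then $\mathbb P(\mathcal T')\ge1-\varepsilon$.

Under the conditions of (i) and (iii), the conclusions of Theorem 1 therefore hold with probability at least $1-2\varepsilon$.

### What is new

The proof uses no sparse nets, no cone-to-sparse reduction and no outside concentration or chaining theorem. Its only inputs are standard facts of stochastic calculus.

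The key step is Lemma 2(b). Entrywise control of Gram matrices is classical [vdGB], but it usually passes through the largest entry and costs a factor $s^2$ in sample size. Here $d_2$ is already the operator norm of a matrix of entrywise bounds, so keeping each entry's own bound costs only $\log p$. As a result, the factor $s_0\log(ep/s_0)$ in $T_1$ improves to $\log p$. A single union bound, Lemma 3, then treats both events.

### Relation to the printed statement

Theorem 1 contains Theorem 3.2 of [CMP] unchanged. Their Theorem 4.4 is false as printed, because its proof takes three steps for granted.

1. It bounds the processes at $\theta_0$ as if they were increments. This is justified if $\sigma_i\le\Delta_i$ for $i=1,2$.
2. It uses (I) with $l=l_{\min}$.
3. It asserts that for each pair, with $u=\theta-\vartheta$, some $\xi\in\Theta$ satisfies
$$\|b_\theta-b_\vartheta\|_T^2-\mu|b_\theta-b_\vartheta|^2=u^\top(\bar G_{\xi,\xi}-\mu G_{\xi,\xi})u. \tag{MV}$$

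Wherever these three steps are valid, Theorem 2 gives Theorem 4.4 exactly as printed (Section 4). In general, Theorem 2 repairs them by including $\sigma_i$, by stating (I) as a hypothesis, and by using $\Theta^2$ in place of $D$. Section 5 shows that none of these repairs can simply be omitted.

The last repair requires the cross products $G_{\theta,\vartheta}$ to be Lipschitz, since otherwise $T_*(\Theta^2)=\infty$. For drifts affine in $\theta$ this is automatic, and $T_*(\Theta^2)=T_*(D)$. It also holds for the nonlinear class in [CMP, Remarks 4.3 and 4.5], where the entries of $A_\theta$ are bounded by $r_1$ and are $r_2$-Lipschitz. There the product rule gives
$$\sigma_1^2\le(r_1^2+2r_1r_2)\,d,\qquad \sigma_2+\operatorname{diam}_{d_2}\Theta^2\le6r_1r_2\,dp .$$
These match the orders $\sqrt d$ and $dp$ obtained in [CMP] for $\Delta_1$ and $\Delta_2$.

## 3. Proofs

### 3.1 Time averages

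In [CMP] the following lemma is quoted from [S]. To be self-contained, we prove it by the Girsanov coupling of Djellout, Guillin and Wu [DGW].

**Lemma 1.** With $C=1/(2M^2)$, every Lipschitz $f:\mathbb R^d\to\mathbb R$ satisfies
$$\mathbb E\exp(\bar f-\mu f)\le\exp\big(C\operatorname{Lip}(f)^2/T\big).$$

*Proof.* By truncation and Fatou's lemma, we may assume that $f$ is bounded. Let $Y$ be the solution started at $0$, and put $F=\frac1T\int_\tau^{\tau+T}f(Y_t)\,dt$. By (1), $|X_t-Y_t|\le e^{-Mt}|X_0|$, so $F$ converges in law to $\bar f$ as $\tau\to\infty$. It thus suffices to bound $\mathbb Ee^{F-\mathbb EF}$.

Let $d\mathbb Q/d\mathbb P=e^F/\mathbb Ee^F$. This density is bounded above and away from zero. By martingale representation and Girsanov's theorem, there is an adapted $h$ such that $B=W-\int_0^\cdot h\,dt$ is a $\mathbb Q$-Brownian motion and
$$H:=\mathbb E_{\mathbb Q}\log\frac{d\mathbb Q}{d\mathbb P}=\frac12\,\mathbb E_{\mathbb Q}\int_0^{\tau+T}|h|^2dt .$$
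Let $Y'$ solve the same equation from $0$, driven by $B$. Its law under $\mathbb Q$ is that of $Y$ under $\mathbb P$. By (1), $V=Y-Y'$ satisfies
$$\frac d{dt}|V|^2\le-2M|V|^2+2|V||h|\le-M|V|^2+|h|^2/M .$$
Hence $\int_0^{\tau+T}|V|^2dt\le M^{-2}\int_0^{\tau+T}|h|^2dt$. By Cauchy–Schwarz,
$$\log\mathbb Ee^{F-\mathbb EF}=\mathbb E_{\mathbb Q}F-\mathbb EF-H\le\operatorname{Lip}(f)\sqrt{\frac{2H}{M^2T}}-H\le\frac{\operatorname{Lip}(f)^2}{2M^2T}.\qquad\square$$

Applying the lemma to multiples of $f$ and using Markov's inequality gives
$$\mathbb P\big(\bar f-\mu f>\operatorname{Lip}(f)\,\varphi_2(t)\big)\le e^{-t},\qquad t>0. \tag{5}$$

### 3.2 One matrix at a time

**Lemma 2.** If $[A]_1$ and $[G]_2$ are finite, then for $t>0$:

(a) $\mathbb P\big(\|\frac1T\int_0^TA(X_r)^\top dW_r\|_\infty>[A]_1\,\varphi_1(t)\big)\le3p\,e^{-t}$;

(b) $\mathbb P\big(\|\bar G-\mu G\|_{\rm op}>[G]_2\,\varphi_2(t)\big)\le2p^2e^{-t}$.

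*Proof.* (a) Fix $j$ and let $R=\int_0^\cdot A_j(X_r)\cdot dW_r$. By (5) for $f=|A_j|^2$, outside an event of probability $e^{-t}$,
$$\langle R\rangle_T\le v:=T[A]_1^2\max\{1,\varphi_2(t)\}.$$
If $v=0$, then $R=0$. Otherwise the supermartingales $\exp(zR-z^2\langle R\rangle/2)$ with $z=\pm\sqrt{2t/v}$ give
$$\mathbb P\big(|R_T|>\sqrt{2tv},\ \langle R\rangle_T\le v\big)\le2e^{-t}.$$
Since $\sqrt{2tv}=T[A]_1\varphi_1(t)$, summing over $j$ proves (a).

(b) Let $\Lambda_{ij}=\operatorname{Lip}G_{ij}$. By (5), outside an event of probability $2p^2e^{-t}$, we have $|\bar G_{ij}-\mu G_{ij}|\le\varphi_2(t)\Lambda_{ij}$ for all $i,j$. Then, for all unit vectors $u,w$,
$$u^\top(\bar G-\mu G)w\le\varphi_2(t)\sum_{i,j}|u_i|\,\Lambda_{ij}\,|w_j|\le\varphi_2(t)\,\|\Lambda\|_{\rm op}.\qquad\square$$

### 3.3 One union bound

The next lemma is the basic form of Talagrand's generic chaining [T]. As in Dirksen [D], the chain starts at a level set by the confidence. The function $\rho$ need not satisfy the triangle inequality.

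**Lemma 3.** Let $(Z_a)_{a\in I}$ be a continuous process, indexed by a subset of a Euclidean space, with values in a finite-dimensional normed space. Let $a_0\in I$, $\sigma\ge0$ and $K\ge3$. Let $\varphi>0$ be nondecreasing, with $\varphi(t)\le\kappa t^{1/\alpha}$ for $t\ge1$. Suppose that for all $a,a'\in I$ and $t>0$,
$$\mathbb P\big(\|Z_{a_0}\|>\sigma\varphi(t)\big)\le Ke^{-t},\qquad 
\mathbb P\big(\|Z_a-Z_{a'}\|>\rho(a,a')\varphi(t)\big)\le Ke^{-t}.$$
Put $x=\log(K/\varepsilon)$. Then, with probability at least $1-\varepsilon$,
$$\sup_a\|Z_a\|\le(\sigma+\operatorname{diam}_\rho I)\,\varphi(4x)+4^{1/\alpha}\kappa\,\gamma_\alpha(I,\rho).$$

*Proof.* We may assume $\gamma_\alpha(I,\rho)<\infty$. Take nested partitions as in its definition, with
$$\Gamma:=\sup_a\sum_n2^{n/\alpha}\operatorname{diam}_\rho P_n(a)<\infty.$$
Since $x>1$, there is $m\ge1$ with $x\le2^m<2x$. For $n\ge m$, choose one point in each level-$n$ cell, and let $\pi_n(a)$ be the point chosen in $P_n(a)$. Set $\pi_{m-1}(a)=a_0$.

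The cell $P_n(a)$ determines the link $(\pi_n(a),\pi_{n-1}(a))$, so level $n$ has at most $2^{2^n}$ links. Apply the hypothesis with $t=4x$ to $Z_{a_0}$, and with $t=2^{n+1}$ to each link of level $n\ge m$. The total failure probability is at most
$$Ke^{-4x}+\sum_{n\ge m}2^{2^n}Ke^{-2^{n+1}}\le\varepsilon\Big(e^{-3}+\sum_{n\ge1}(2/e)^{2^n}\Big)<\varepsilon\,(0.05+0.93).$$
Suppose that none of these bounds fails. For $n\ge m$, both $\pi_{n+1}(a)$ and $\pi_n(a)$ lie in $P_n(a)$. Summing along the links therefore gives, for all $a$ and all $q\ge m$,
$$\begin{aligned}\|Z_{\pi_q(a)}\|&\le(\sigma+\operatorname{diam}_\rho I)\,\varphi(4x)+\sum_{n\ge m}\varphi(2^{n+2})\operatorname{diam}_\rho P_n(a)\\&\le(\sigma+\operatorname{diam}_\rho I)\,\varphi(4x)+4^{1/\alpha}\kappa\,\Gamma .\end{aligned}$$
For fixed $a$ we have $\rho(a,\pi_q(a))\to0$, so $Z_{\pi_q(a)}\to Z_a$ in probability. The bound thus passes almost surely to a countable dense subset of $I$, and by continuity to all of $I$. Finally, let $\Gamma\downarrow\gamma_\alpha(I,\rho)$. $\square$

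### 3.4 Proof of Theorem 2

(i) Since $C/T\le27/2<16$, we have $\varphi_1(t)\le4t^{3/4}/\sqrt T$ for $t\ge1$. Apply Lemma 2(a) to $A_{\theta_0}$ and to $A_\theta-A_\vartheta$. This verifies the hypotheses of Lemma 3 for $Z_\theta=U_\theta$, with
$$\rho=d_1,\quad\sigma=\sigma_1,\quad\varphi=\varphi_1,\quad K=3p,\quad\alpha=4/3,\quad\kappa=4/\sqrt T.$$
As $4^{3/4}\cdot4<12$, the resulting bound is at most $\lambda_*/2$.

(ii) The process $Z_a=\bar G_a-\mu G_a$ is continuous on $J$. For the term $\mu G_a$ this follows by dominated convergence, because all entries have Lipschitz constant at most $\sigma_2+\operatorname{diam}_{d_2}J$. Lemma 2(b) verifies the hypotheses of Lemma 3, with $a_0=(\theta_0,\theta_0)$ and
$$\rho=d_2,\quad\sigma=\sigma_2,\quad\varphi=\varphi_2,\quad K=3p^2,\quad\alpha=2,\quad\kappa=2\sqrt{C/T}.$$
The resulting bound equals $\frac l2\sqrt{T_*(J)/T}\le\frac l2$.

(iii) Let $u=\theta-\vartheta$. Since $b_\theta-b_\vartheta=\int_0^1A_{\vartheta+ru}\,u\,dr$, we have
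$$|b_\theta-b_\vartheta|^2=\int_0^1\!\!\int_0^1u^\top G_{\vartheta+ru,\;\vartheta+r'u}\,u\,dr\,dr'.$$
On the event of (ii) with $J=\Theta^2$, it follows that
$$\|b_\theta-b_\vartheta\|_T^2\ge\mu|b_\theta-b_\vartheta|^2-\tfrac l2\|u\|_2^2 . \tag{6}$$
By (I), $\mathcal T'$ holds. $\square$

### 3.5 Proof of Theorem 1

This is a variation on the standard argument of [BRT]. For linear models, oracle inequalities with leading constant one appear in [KLT].

Let $u=\hat\theta-\theta$ and $S=\operatorname{supp}\theta$. Put $\hat E=\|b_{\hat\theta}-b_{\theta_0}\|_T$ and $E=\|b_\theta-b_{\theta_0}\|_T$. Substituting the equation for $X$ gives
$$\mathcal L_T(\theta)=N(\theta)+\tfrac12\|b_\theta-b_{\theta_0}\|_T^2-\tfrac12\|b_{\theta_0}\|_T^2. \tag{7}$$
On $\mathcal T$ we have $|N(\hat\theta)-N(\theta)|\le\lambda\|u\|_1/2$. Minimality of $\hat\theta$ then yields
$$\hat E^2-E^2\le\lambda\|u\|_1+2\lambda\big(\|\theta\|_1-\|\hat\theta\|_1\big)\le\lambda\big(3\|u_S\|_1-\|u_{S^c}\|_1\big).$$
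If $\hat E<E$ or $u=0$, then (3) is trivial. Otherwise the right side is nonnegative, so $\|u\|_1\le4\|u_S\|_1$ and $(\theta,\hat\theta)$ is a cone pair. On $\mathcal T'$ this gives $0<k\|u\|_2\le\hat E+E$, and hence
$$\hat E^2-E^2\le3\lambda\sqrt s\,\|u\|_2\le\frac{3\lambda\sqrt s}{k}(\hat E+E).$$
Dividing by $\hat E+E$ proves (3). Squaring gives
$$\hat E^2\le(1+\gamma)E^2+9(1+1/\gamma)s\lambda^2/k^2,$$
which implies (2) because $9(\gamma+1)\le4(\gamma+2)^2$.

Now take $\theta=\theta_0$, so that $E=0$. The same inequalities give $k\|u\|_2\le\hat E\le3\lambda\sqrt{s_0}/k$ and $\|u\|_1\le4\sqrt{s_0}\|u\|_2$. These yield the first two bounds in (4).

For the third, (7) gives
$$\nabla\mathcal L_T(\hat\theta)-U_{\hat\theta}=\int_0^1\bar G_{\hat\theta,\;\theta_0+ru}\,u\,dr .$$
If $\hat\theta_j\ne0$, then $|\partial_j\mathcal L_T(\hat\theta)|=\lambda$, so the $j$th coordinate on the left has modulus at least $\lambda/2$. Taking $\ell_1$ norms gives $\frac\lambda2\|\hat\theta\|_0\le\mathfrak M\|u\|_1$. $\square$

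## 4. Recovering the printed constants

Let $L=16+2^{23/4}>69$ and $y=\log(4Lp/\varepsilon)$. The first threshold of [CMP] is
$$\lambda_1=4L\Delta_1\,\omega+\frac{4L\,\gamma_{4/3}(\Theta,d_1)}{\sqrt T},\qquad
\omega=\max\Big\{\Big(\frac y{2T}\Big)^{1/2},\Big(\frac{(2C)^{1/3}y}{6T}\Big)^{3/4}\Big\}.$$
Comparing the two maxima term by term gives $\varphi_1(4y)\le48^{3/4}\omega<19\,\omega$. Therefore
$$\lambda_*\le76\max\{\sigma_1,\Delta_1\}\,\omega+\frac{24\,\gamma_{4/3}(\Theta,d_1)}{\sqrt T}.$$

With $c_0$ the cone constant, the second threshold is
$$T_1=\frac{2592(c_0+2)^4L^2C}{l_{\min}^2}\big(\Delta_2\sqrt z+\gamma_2(\Theta,d_2)\big)^2,\qquad
z=\log\Big(21^{2s_0}\Big(p^{2s_0}\wedge\frac{ep}{2s_0}\Big)^{2s_0}\Big)+\log\frac L\varepsilon .$$
Here $z\ge2s_0\log(ep/s_0)+\log(L/\varepsilon)\ge\log(3p^2/\varepsilon)$. For $l=l_{\min}$, therefore,
$$T_*(D)\le\frac{256C}{l_{\min}^2}\big(\max\{\sigma_2,\Delta_2\}\sqrt z+\gamma_2(\Theta,d_2)\big)^2 .$$

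So $\lambda_*\le\lambda_1$ and $T_*(D)\le T_1$ whenever $\sigma_i\le\Delta_i$. In general, both inequalities hold once $\Delta_i$ is replaced by $\max\{\sigma_i,\Delta_i\}$ in $\lambda_1$ and $T_1$. If (MV) holds, then (6) already follows from Theorem 2(ii) with $J=D$. This proves the printed Theorem 4.4 under its three tacit steps.

With $k^2=l/2$, the bounds (4) become
$$\|\hat\theta-\theta_0\|_2^2\le\frac{36s_0\lambda^2}{l^2},\qquad\|\hat\theta-\theta_0\|_1\le\frac{24s_0\lambda}l,\qquad\|\hat\theta\|_0\le\frac{48\,\mathfrak Ms_0}l .$$
For every $\gamma>0$, the corresponding constants in Corollary 5.1 of [CMP] are at least $512$, $64$ and $128$. We read their $\mathfrak M_\infty$ as $\mathfrak M$, which is the quantity their proof uses; its printed definition omits one derivative.

## 5. Counterexamples to the printed statement

This section is not needed for the proofs above. In all examples $p=s=1$ and $\theta_0=1$, and every pair is a cone pair. Let $\psi(x)=\min\{x^+,1\}$. By Girsanov's theorem, $X$ stays in any given open half-space throughout $[0,T]$ with positive probability.

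**The terms $\sigma_i$ are needed.** Take $d=1$, $\Theta=(0,2)$ and $b_\theta(x)=x+\theta\psi(x)$. Then (1) and (B) hold. Also $d_1=d_2=0$, so $\lambda_1=T_1=0$ for every $\varepsilon$. For $T\ge2C/27$ and every $\lambda>0$, the printed theorem would give $\mathbb P(\mathcal T)=\mathbb P(\mathcal T')=1$.

Both claims fail. The score $U_\theta$ has variance $\mu\psi^2/T>0$, so $\mathbb P(\mathcal T)<1$ for small $\lambda$. The event $\mathcal T'$ fails whenever $X$ stays negative.

For the other two examples, identify $\mathbb R^2$ with $\mathbb C$, take $\Theta=(0,10)$, and put
$$b_\theta(x)=51x+\int_0^\theta e^{irg(x)}\,dr,$$
where $g:\mathbb R^2\to[0,1]$ is $1$-Lipschitz. The integral is $50$-Lipschitz in $x$, so (1) holds with $M=1$. Moreover,
$$|A_\theta|^2\equiv1,\qquad |A_\theta-A_\vartheta|^2=2-2\cos((\theta-\vartheta)g).$$
Hence (B) holds with $l_{\min}=1$, and $T_1=T_*(D)=0$ for every $\varepsilon$. Note that $b_1(x)=b_{1+2\pi}(x)$ wherever $g(x)=1$.

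**Hypothesis (I) is needed.** Take $g\equiv1$. Then $\mathcal T'$ is empty for all $T$ and all $k>0$.

In fact (I) is necessary in every model, up to a factor of $2$. If $\mathbb P(\mathcal T')\ge1-\varepsilon$ for all large $T$, the ergodic theorem gives (I) with $l=k^2$.

**The diagonal does not suffice, even under (I).** Take $g(x)=\psi(x_1)$. On $\{x_1\le0\}$ we have $b_\theta-b_\vartheta=\theta-\vartheta$, so (I) holds with $l=\mu\{x_1\le0\}>0$. If $T\ge T_*(D)$ were sufficient in Theorem 2(iii), we would have $\mathbb P(\mathcal T')=1$. But $\mathcal T'$ fails whenever $X$ stays in $\{x_1>1\}$.
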